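\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Lotteries for Chores with Restricted Additive Costs:\\
Ex-Ante Proportionality with Ex-Post EFX, MMS, and Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under restricted additive costs, every chore $e$ costs each agent either $0$ or a common amount $c(e)$. Lin, Wu, and Zhou proved that such chores admit an allocation that is EFX, MMS, and within a factor $2$ of the optimal social cost. We show that these allocations can be randomized so that every agent's expected cost is at most twice her proportional share. More generally, for every $\alpha\in[1,2]$ there is an ex-ante $\alpha$-proportional lottery whose outcomes are all EFX, MMS, and within a factor $1+2/\alpha$ of the optimal social cost. In particular, exact ex-ante proportionality is attainable with factor $3$, and we prove that no smaller factor is possible. The lotteries can be computed in polynomial time if MMS is relaxed to $(1+\epsilon)$-MMS.
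\end{abstract}

\section{Introduction}

We consider dividing a set $M$ of indivisible chores among a set $N$ of $n$ agents with additive costs. Two of the most demanding fairness notions for this problem are envy-freeness up to any item (EFX)~\cite{CKM} and the maximin share (MMS)~\cite{Budish}. Neither can be guaranteed in general~\cite{HT,ARSW}, so it is important to understand the domains in which they can.

\paragraph{Restricted Additive Costs.}
One such domain arises when a task is free for the agents who volunteer for it and equally costly for everyone else. Formally, $c_i(e)\in\{0,c(e)\}$ for every agent $i$ and chore $e$. Lin, Wu, and Zhou~\cite{LWZ} proved that these instances have an allocation that is EFX and MMS and whose social cost is at most twice the optimum. They also showed that the factor $2$ is necessary for EFX. Akrami et al.~\cite{AACMS} later obtained the same guarantees in polynomial time, with $(1+\epsilon)$-MMS in place of MMS.

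\paragraph{Best of Both Worlds.}
An allocation that is EFX and MMS can still be very uneven. If there is one large chore, somebody must do it, and only a lottery can spread the burden. The best-of-both-worlds approach~\cite{AFSV,BEF} asks for a lottery that is fair in expectation (ex-ante) and whose outcomes are all fair (ex-post). For restricted additive chores, Sun and Chen~\cite{SC} achieved ex-ante envy-freeness with ex-post Pareto optimality and envy-freeness up to one item (EF1). Ex-post EFX was recently achieved, together with ex-ante envy-freeness, for binary costs, where $c(e)=1$ for all $e$~\cite{LWZbinary}. To our knowledge, no result for general restricted instances combines a constant ex-ante guarantee with ex-post EFX.

\subsection{Discussion on Existing Algorithms}

Let $M^+$ be the set of chores that are costly to everyone. The mechanism of~\cite{SC} gives each chore in $M^+$ to every agent with probability $1/n$. This is incompatible with EFX, as Table~\ref{tab:marginals} shows. Suppose that agent $1$ receives $e_0$. If she receives anything else, she violates EFX. Otherwise agent $2$ receives both $e_1$ and $e_2$, and violates EFX.

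\begin{table}[h]
\centering
\begin{tabular}{cccc}
\toprule
Agent & $e_0$ & $e_1$ & $e_2$\\
\midrule
1 & $1$ & $0$ & $0$\\
2 & $1$ & $3$ & $3$\\
\bottomrule
\end{tabular}
\caption{Every EFX allocation gives $e_0$ to agent $2$.}\label{tab:marginals}
\end{table}

\begin{observation}
An ex-post EFX lottery may be unable to share $M^+$ equally.
\end{observation}

The algorithm of~\cite{LWZ} first partitions $M^+$ into $n$ bundles. The agents then take turns adding their zero-cost chores to a favorite bundle, and a chosen bundle goes to the last agent who chose it. Randomizing the order of turns does not help. Let $M^+$ be a single chore of cost $1$, and for each $i\ge2$ add a chore of tiny cost $\delta$ that costs zero to agent $i$ alone. Agents $2,\dots,n$ fill the $n-1$ empty bundles, so agent $1$ receives the large chore unless she moves last.

\begin{observation}
With a uniformly random order, the algorithm of~\cite{LWZ} can give an agent an expected cost arbitrarily close to $n-1$ times her proportional share.
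\end{observation}

\subsection{Our Results}

\noindent\textbf{Main Result} (Corollary~\ref{cor:main} and Theorem~\ref{thm:lower})\textbf{.}
\emph{For every restricted instance and every $\alpha\in[1,2]$, there is an ex-ante $\alpha$-proportional lottery in which every outcome is EFX, MMS, and a $(1+2/\alpha)$-approximation of the optimal social cost. For $\alpha=1$ the ratio $3$ is optimal.}
\medskip

The case $\alpha=2$ keeps every guarantee of the main theorem of~\cite{LWZ} and adds an ex-ante guarantee. The polynomial-time version of our result strengthens the restricted additive result of~\cite{AACMS} in the same way. One might hope to have exact proportionality and the ratio $2$ together. Our lower bound refutes this: requiring ex-ante proportionality raises the ex-post price of EFX from $2$ to exactly $3$. For $1<\alpha\le2$ we do not determine the optimal ratio in general (see Section~\ref{sec:conclusion}). We also show that, without the efficiency requirement, the lottery can be made both proportional and $2$-envy-free ex-ante (Theorem~\ref{thm:envy}).

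By duality, it suffices to find, for any weights on the agents, one suitable allocation whose weighted cost is at most the weighted sum of the scaled shares. Our algorithm removes agents one at a time. A departing agent either keeps her zero-cost chores, or takes a large bundle and releases them to the others. Releasing chores creates two difficulties. First, the remaining bundles must be rebalanced without making any of them look too cheap to the agent who released the chores. We give a local search with an invariant that ensures this. Second, released chores may form a new large bundle and cause further releases. We stop such chains by returning a released set to its owner as soon as it becomes the largest object.

\subsection{Other Related Works}

EFX and Pareto optimality are compatible for binary chores~\cite{TWYZ}. Hosseini et al.~\cite{HPXZ} combine envy-based and equitability guarantees for restricted additive chores. For general additive chores, ex-ante proportionality has been combined with ex-post $8/5$-MMS~\cite{FH} and $4/3$-MMS~\cite{LWZmany}.

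We use several existing ideas. Lemma~\ref{lem:completion} is the completion procedure of~\cite{LWZ}. Moving an item from a heaviest to a lightest bundle is a classical scheduling heuristic~\cite{BHW}, and a polynomial-time EFX repair of a given partition appears in~\cite{AACMS}. What we add in Lemma~\ref{lem:balance} is control of the large items in every bundle. Reducing a lottery to a weighted deterministic problem is standard; see~\cite{PV} for a recent use in this area. The envy bound in Section~\ref{sec:envy} uses a symmetry argument like the one for random serial dictatorship in~\cite{FMNP}.

\section{Preliminary}

There are $n\ge2$ agents with additive cost functions $c_i$. The instance is \emph{restricted}: there is a nonnegative additive function $c$ with $c_i(e)\in\{0,c(e)\}$ for all $i\in N$ and $e\in M$. Let $Z_i=\{e:c_i(e)=0\}$ and $M^+=M\setminus\bigcup_i Z_i$. An allocation $\bX=(X_i)_{i\in N}$ assigns every item to exactly one agent. Bundles may be empty. Write
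\[
\hat c_i(B)=\max_{e\in B}c_i(B\setminus\{e\}),\qquad \hat c_i(\emptyset)=0,
\]
and define $\hat c$ from $c$ in the same way.

\begin{definition}[EFX and MMS]
An allocation is EFX if $\hat c_i(X_i)\le c_i(X_j)$ for all $i,j$. Agent $i$ is envy-free if $c_i(X_i)\le c_i(X_j)$ for all $j$. Let $\MMS_i$ be the minimum, over all $n$-partitions of $M$, of the largest $c_i$-cost of a bundle. An allocation is $\gamma$-MMS if $c_i(X_i)\le\gamma\cdot\MMS_i$ for all $i$, and MMS if this holds with $\gamma=1$.
\end{definition}

\begin{definition}[Ex-Ante Fairness]
The proportional share of agent $i$ is $s_i=c_i(M)/n$. A lottery over allocations is ex-ante $\alpha$-PROP if $\E[c_i(X_i)]\le\alpha s_i$ for all $i$, and ex-ante PROP if this holds with $\alpha=1$. It is ex-ante $\beta$-EF if $\E[c_i(X_i)]\le\beta\,\E[c_i(X_j)]$ for all $i,j$.
\end{definition}

The social cost of $\bX$ is $sc(\bX)=\sum_i c_i(X_i)$. Its minimum over all allocations is $\OPT=c(M^+)$. Statements about running time assume rational input.

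The \emph{load} of a bundle $B$ is $c(B)$. For a partition $\bP$, let $T(\bP)$ and $L(\bP)$ be its largest and smallest loads, and let $g(\bP)=T(\bP)-L(\bP)$ be its \emph{gap}. For $\theta\ge0$, the \emph{$\theta$-load} of $B$ is $c(\{e\in B:c(e)\ge\theta\})$. We write $L_\theta(\bP)$ for the smallest $\theta$-load in $\bP$.

\section{Proportional Lotteries over EFX and MMS Allocations}

We prove the following statement, which converts any partition of $M^+$ into a lottery.

\begin{theorem}\label{thm:main}
Given a restricted instance, a number $\alpha\in[1,2]$, and an $n$-partition $\bP^+$ of $M^+$ with largest load $\tau$, one can compute in polynomial time an ex-ante $\alpha$-PROP lottery in which every outcome $\bX$ is EFX and satisfies
\[
\max_{i\in N}c_i(X_i)\le\tau
\qquad\text{and}\qquad
sc(\bX)\le\Big(1+\frac2\alpha\Big)\OPT.
\]
\end{theorem}

The smallest possible $\tau$ is at most $\MMS_i$ for every $i$, since $c_i=c$ on $M^+$. For fixed $\epsilon>0$, a partition whose largest load is within a factor $1+\epsilon$ of the smallest possible can be found in polynomial time~\cite{HS}. Hence we obtain the following.

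\begin{corollary}\label{cor:main}
For every restricted instance and $\alpha\in[1,2]$, there is an ex-ante $\alpha$-PROP lottery whose outcomes are all EFX, MMS, and of social cost at most $(1+2/\alpha)\OPT$. For every fixed $\epsilon>0$, such a lottery with $(1+\epsilon)$-MMS in place of MMS can be computed in polynomial time.
\end{corollary}

Call an allocation \emph{good} if it has the three ex-post properties in Theorem~\ref{thm:main}. Most of the work goes into the following deterministic statement.

\begin{proposition}\label{prop:weighted}
Given in addition weights $w\in\mathbb{R}_{\ge0}^N$, one can compute in polynomial time a good allocation $\bX$ with
\begin{equation}\label{eq:weighted}
\sum_{i\in N}w_i\big(c_i(X_i)-\alpha s_i\big)\le0.
\end{equation}
\end{proposition}

\subsection{Two Subroutines}

The partitions in this subsection contain only items with $c(e)>0$.

\begin{definition}
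A partition $\bP'$, possibly with different items and fewer bundles, is a \emph{descendant} of $\bP$ if every bundle $B$ of $\bP'$ satisfies:
\begin{itemize}
\item $L(\bP)\le c(B)\le T(\bP)$;
\item for every $\theta\ge g(\bP)$, the items of $B$ with cost at least $\theta$ all occur in $\bP$, and their total cost is at least $L_\theta(\bP)$.
\end{itemize}
A bundle $B$ of $\bP$ is \emph{stable} if $c(B)=T(\bP)$ and $\hat c(B)\le L_{g(\bP)}(\bP)$.
\end{definition}

A descendant has no larger gap, so the relation is transitive. Deleting a bundle produces a descendant. So does adding new items of total cost less than $g(\bP)$ to a lightest bundle.

\begin{lemma}[Balancing]\label{lem:balance}
Given $\bP$, one can compute in polynomial time a descendant $\bP'$ with the same items and the same number of bundles that has either prescribed property:
\begin{enumerate}
\item[(a)] $\bP'$ has a stable bundle;
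\item[(b)] $\hat c(B)\le L(\bP')$ for every bundle $B$ of $\bP'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $T,L,g$ refer to the current partition. Call an item \emph{small} if it costs less than $g$, and \emph{large} otherwise. While there is no stable bundle, take a heaviest bundle $B$ and apply one of two steps. Here $g>0$, since otherwise $B$ would be stable.

\emph{Step 1: $B$ contains a small item.} Move it to a lightest bundle. All loads stay in $[L,T]$, and no $\theta$-load with $\theta\ge g$ changes.

\emph{Step 2: $B$ contains only large items.} Let $x$ be a cheapest item of $B$, and let $Y$ be a bundle of minimum $g$-load. Since $B$ is not stable,
\begin{equation}\label{eq:unstable}
L_g<T-c(x).
\end{equation}
In particular $Y\ne B$. Move $x$ to $Y$, whose load becomes at least $L+g=T$. Remove small items $f_1,\dots,f_q$ from this bundle, stopping as soon as its load is below $T$. This is possible by~\eqref{eq:unstable}, and the resulting load is at least $T-c(f_q)>L$. Replace $B$ by $B'=(B\setminus\{x\})\cup\{f_1,\dots,f_{q-1}\}$. With $c(Y)$ denoting the original load of $Y$, the stopping rule gives
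\[
c(B')\le c(Y)<c(B')+c(f_q).
\]
If $c(B')+c(f_q)\le T$, add $f_q$ to $B'$. Otherwise $c(Y)\ge c(B')>T-c(f_q)>L$. In that case a third bundle has load $L$, and we add $f_q$ to it. Either way, all loads end in $[L,T]$.

For $\theta\ge g$, only the $\theta$-load of $B$ can decrease, and only if $c(x)\ge\theta$. Then all items of $B$ cost at least $\theta$, so its new $\theta$-load is $T-c(x)>L_g\ge L_\theta$. Thus both steps produce descendants.

To bound the running time, suppose there are $p$ items and $r$ bundles. A \emph{jump} moves an item that costs less than the gap from a heaviest to a lightest bundle. We claim that every sequence of jumps has length $O(rp^2)$. During such a sequence the largest load does not increase and the smallest does not decrease. Call a jump a \emph{return} if the receiving bundle was the giver in the last jump that involved it. Suppose it gave away $y$ when its load was $T'$. At the return, the smallest load is $T'-c(y)$. Hence the gap is at most $c(y)$ from then on, and $y$ never moves again. There are therefore at most $p$ returns. In a stretch without returns, no bundle receives after giving, so each item moves at most $r$ times. This proves the claim.

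Step 1 is a jump. Step 2 is a jump in the partition restricted to the large items, which Step 1 does not affect. The set of large items only grows, so it changes at most $p$ times. Thus Step 2 occurs $O(rp^3)$ times, and each run of consecutive Steps 1 has length $O(rp^2)$.

For (b), apply (a), set a stable bundle aside, and repeat with the remaining bundles. Every bundle $B$ set aside belongs to a descendant of $\bP$. The bundles set aside earlier have load at least $c(B)$, and those set aside later have load at least $\hat c(B)$.
\end{proof}

The second subroutine is from~\cite{LWZ}. We include its proof in the form we need.

\begin{lemma}[Completion~\cite{LWZ}]\label{lem:completion}
Consider a restricted instance with agents $I$, and let $S$ be the set of items with positive cost for all of them. Let $\bP$ be an $|I|$-partition of $S$ with $\hat c(B)\le L(\bP)$ for all its bundles $B$, and let $d\in I$. One can compute in polynomial time an EFX allocation in which each agent's bundle contains a bundle of $\bP$, each agent's cost is at most $T(\bP)$, agent $d$ is envy-free, and the social cost is at most $2c(S)$.
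\end{lemma}

\begin{proof}
The agents act once each, with $d$ last. Each chooses a bundle that is currently cheapest for her and adds all her unallocated zero-cost items to it. A chosen bundle goes to the last agent who chose it. The unchosen bundles go to the remaining agents, for whom they satisfy EFX by the assumption on $\bP$.

An agent who receives a chosen bundle is envy-free, because the other bundles only grow after her turn. This includes $d$. Her cost is at most $T(\bP)$, since some bundle was still unchosen at her turn.

There are $|I|$ choices in total. So if $u$ bundles are unchosen, at most $u$ are chosen more than once. Each owner of a bundle chosen more than once pays at most the smallest load of an unchosen bundle, so together these owners pay at most $c(S)$. All other agents pay only for items of $S$.
\end{proof}

\subsection{Description of the Algorithm}

We maintain a set $A$ of \emph{active} agents, initially $N$. In each round one agent departs and takes some items. An item is \emph{free} if no departed agent holds it. The \emph{pool} $S$ consists of the free items with positive cost for all active agents, so initially $S=M^+$. The \emph{block} of an active agent $k$ is
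\[
D_k=\{e\text{ free}: c_k(e)=0\text{ and }c_i(e)>0\text{ for all }i\in A\setminus\{k\}\}.
\]
When $k$ departs, we fix $D_k$ at its current value. If she does not take it, it joins the pool, and no other item does. Every departed agent is either a \emph{keeper}, who holds her block, or a \emph{server}, who does not.

Let $\sigma(A)$ be the second smallest of the shares $s_i$ with $i\in A$, counted with multiplicity. Set $\sigma(A)=\infty$ if $|A|=1$. To \emph{select an agent for the value $b$} is to choose $k\in A$ minimizing $w_k(b-\alpha s_k)$. The shares always refer to the original instance.

\paragraph{Phase 1: Remove large objects.}
The \emph{objects} are the individual items of $M^+$ and the blocks of departed agents. An item $e$ has \emph{size} $c(e)$, and a block $D$ has size $\alpha c(D)$. In this phase the pool is a union of objects. Each keeper holds exactly her block, and each server holds one item of $M^+$.

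Let $\lambda$ be the largest size of an object in the pool, or $0$ if there is none. While
\begin{equation}\label{eq:phase1}
\lambda>\alpha\sigma(A)\qquad\text{and}\qquad 2c(S)<|A|\lambda,
\end{equation}
perform the following round, whose \emph{threshold} is $\lambda$.
\begin{enumerate}
\item Take an object $O$ of size $\lambda$ in the pool. If $O$ is an item, let $e=O$. If $O$ is the block of a server $j$, let $e$ be the item held by $j$. Select an agent $k$ for the value $c(e)$.
\item If $\alpha c(D_k)\ge\lambda$, then $k$ departs as a keeper with $D_k$.
\item Otherwise $k$ departs as a server with $e$, and $D_k$ joins the pool. If $e$ came from a server $j$, then $j$ takes her block $O$ out of the pool and becomes a keeper.
\end{enumerate}

Let $S_0$, $r$, and $\lambda_0$ be the values of $S$, $|A|$, and $\lambda$ when the loop ends. Partition $S_0$ into $r$ bundles by the LPT rule, which takes the items in nonincreasing order of cost and adds each to a lightest bundle. If there was no round, use $\bP^+$ instead when its largest load is smaller. Call the resulting partition $\bP$, and let $T_0$ be its largest load.

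\paragraph{Phase 2: Remove heavy bundles.}
Apply Lemma~\ref{lem:balance}(a) to $\bP$. Let $B$ be a stable bundle and $Q$ a lightest bundle, with loads $T$ and $L$. If $T\le\alpha\sigma(A)$, the phase ends. Otherwise perform the following round, whose threshold is $T$, and repeat the phase.
\begin{enumerate}
\item Select an agent $k$ for the value $T$.
\item If $L+c(D_k)\ge T$, then $k$ departs as a keeper with $Q$ and all free items of $Z_k$. Delete $Q$ from $\bP$.
\item Otherwise $k$ departs as a server with $B$. Add $D_k$ to $Q$ and delete $B$ from $\bP$.
\end{enumerate}
Throughout this phase, $\bP$ partitions the pool into $|A|$ bundles, and every partition is a descendant of all earlier ones.

\paragraph{Phase 3: Complete the allocation.}
Let $I$ be the set of agents still active. It is nonempty because $\sigma(A)=\infty$ when $|A|=1$. Choose $d\in I$ with the smallest share, and put $\mu=s_d$. Let $M'$ be the set of free items outside $Z_d$. The pool is exactly the set of items of $M'$ with positive cost for all agents of $I$. Apply Lemma~\ref{lem:balance}(b) to $\bP$. Then apply Lemma~\ref{lem:completion} to $I$, $M'$, and $d$, and call the result $\bY$. Finally, give the free items of $Z_d$ to $d$.

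\medskip
Let $\bX$ be the final allocation. There are at most $n-1$ rounds, so it is computed in polynomial time.

\subsection{Fairness Guarantee}

We first record what the two phases ensure.

\begin{lemma}\label{lem:phase1}
The following hold.
\begin{enumerate}
\item[(a)] The thresholds in Phase 1 are nonincreasing. After each of its rounds, every held object has size at least the threshold of that round, and consists of items with positive cost for all active agents.
\item[(b)] Every server $k$ from Phase 1 holds the item $e$ for whose cost she was selected, and $c(D_k)\le c(e)/\alpha$.
\item[(c)] $T_0\le\max\{\lambda_0,\,2c(S_0)/(r+1)\}$. Moreover, $T_0$ is at most $\tau$ and at most every threshold of Phase 1.
\end{enumerate}
\end{lemma}

\begin{proof}
In a round with threshold $\lambda$, an object joins the pool only if its size is below $\lambda$, and becomes held only if its size is at least $\lambda$. A block has positive cost, item by item, for everyone who is active after its owner departs. This proves (a). A server never switches to another item, and at her departure $\alpha c(D_k)<\lambda\le c(e)$. This proves (b).

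For (c), consider a heaviest bundle of the LPT partition. If it has at most one item, its load is at most $\lambda_0$, since $\alpha\ge1$. Otherwise let its last item $x$ be added when its load is $t$. Then $t\ge c(x)$ and all $r$ bundles have load at least $t$. Hence
\[
c(S_0)\ge rt+c(x)\ge\frac{r+1}{2}\big(t+c(x)\big),
\]
which proves the first bound.

If Phase 1 has no round, then $T_0\le\tau$ by construction. Otherwise let $\lambda$ be its last threshold. A round never increases $c(S)$: a server's round removes an object of cost at least $\lambda/\alpha$ and adds one of smaller cost. The last round started with $r+1$ active agents, so~\eqref{eq:phase1} gives $2c(S_0)<(r+1)\lambda$. Also $\lambda_0\le\lambda$, and therefore $T_0\le\lambda$. Finally, the first threshold is the cost of an item of $M^+$, which is at most $\tau$.
\end{proof}

\begin{lemma}\label{lem:phase2}
Suppose that $k$ departs in a round of Phase 2 with largest load $T$ and smallest load $L$. Let $j$ be active after this round.
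\begin{enumerate}
\item[(a)] $c_k(X_k)\le T$ and $c_j(X_j)\le T\le c_j(X_k)$.
\item[(b)] If $k$ is a keeper, then $c_k(X_k)=L\le c_k(X_j)$.
\item[(c)] If $k$ is a server, then $\hat c_k(X_k)\le\min\{L,\,c_k(X_j)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bP$ be the partition at the start of the round. The bundle $X_j$ contains a bundle $C$ of a later partition, and $c_j(X_j)$ is at most the largest load of that partition. This partition is a descendant of $\bP$, so $c_j(X_j)\le T$. Agent $k$ pays $L$ or $T$. Her bundle contains $Q\cup D_k$ or $B$, which has load at least $T$ and consists of items with positive cost for $j$. This proves (a).

A keeper takes all free items of $Z_k$, so no later pool contains one. Hence $c_k(X_j)\ge c(C)\ge L$, proving (b).

For (c), let $g=g(\bP)$. The items of $C$ with cost at least $g$ occur in $\bP$, so they have positive cost for $k$. Their total cost is at least $L_g(\bP)$. Since $B$ is stable, $\hat c_k(X_k)=\hat c(B)\le L_g(\bP)\le\min\{L,c_k(X_j)\}$.
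\end{proof}

Next we bound the load left for Phase 3. Let $K$ be the set of agents who are servers at the end, and write $b_k=c(X_k)$ for $k\in K$. Each such bundle has cost $b_k$ for both $k$ and $d$.

\begin{lemma}\label{lem:volume}
Let $k\notin I$, and let $j$ be active both after $k$ departs and at the end of Phase 1. Then $c_j(X_k)>\mu$. Consequently,
\begin{equation}\label{eq:volume}
c(M')\le|I|\mu-\sum_{k\in K}(b_k-\mu)\le|I|\mu.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the threshold of the last round of the algorithm, and let $A'$ be the active set at the start of that round. The set $I$ omits only one agent of $A'$, so $\mu\le\sigma(A')$. Hence $\nu>\alpha\sigma(A')\ge\alpha\mu$. By Lemma~\ref{lem:phase1}, thresholds are nonincreasing across both phases. Lemmas~\ref{lem:phase1}(a) and~\ref{lem:phase2}(a) then give $c_j(X_k)\ge\nu/\alpha>\mu$.

Apply this with $j=d$. Since $M'\cap Z_d=\emptyset$, we have $c(M')=n\mu-\sum_{k\notin I}c_d(X_k)$, and~\eqref{eq:volume} follows.
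\end{proof}

\begin{lemma}\label{lem:efx}
The allocation $\bX$ is EFX, and $c_i(X_i)\le\tau$ for all $i$. Moreover, $c_i(X_i)\le\alpha s_i$ for every $i\notin K$.
\end{lemma}

\begin{proof}
An agent who departs in Phase 1 holds a single item of $M^+$ or a bundle that costs her nothing. She therefore satisfies all the claims. Every other agent pays at most $T_0\le\tau$.

Suppose that $k$ departs in Phase 2. The smallest load $L$ in her round is at most the smallest load of the final partition. By~\eqref{eq:volume}, this is at most $c(M')/|I|\le\mu$. By Lemma~\ref{lem:volume}, every agent who departed earlier holds a bundle that costs $k$ more than $\mu$. Together with Lemma~\ref{lem:phase2}, this shows that $k$ satisfies EFX if she is a server. It also shows that she is envy-free if she is a keeper, and then $c_k(X_k)\le s_k$.

Now let $i\in I$. Agent $d$ is envy-free in $\bY$ and receives only zero-cost items afterwards. So EFX holds among the agents of $I$ in $\bX$. Since $\bY$ is EFX, for $i\ne d$ we have
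\[
\hat c_i(X_i)\le\min_{j\in I}c_i(Y_j)\le c(M')/|I|\le\mu.
\]
Similarly, $c_d(X_d)\le c(M')/|I|\le\mu=s_d$. Lemma~\ref{lem:volume} now gives EFX towards all departed agents. Finally, the stopping rule of Phase 2 gives $c_i(X_i)\le\alpha\sigma(I)\le\alpha s_i$ for $i\in I\setminus\{d\}$.
\end{proof}

Thus only servers can exceed their bounds $\alpha s_i$. The selection rule ensures that the agents of $I$ make up for this excess.

\begin{lemma}\label{lem:weighted}
The allocation $\bX$ satisfies~\eqref{eq:weighted}.
\end{lemma}

\begin{proof}
Let $j\in I$ have minimum weight. Every server $k\in K$ was selected for the value $b_k$ while $j$ was active. Since $\alpha s_j\ge\mu$,
\[
w_k(b_k-\alpha s_k)\le w_j(b_k-\alpha s_j)\le w_j(b_k-\mu).
\]
The agents of $I$ pay only for items of $M'$. Summing over $K$ and using~\eqref{eq:volume}, we get
\[
\sum_{k\in K}w_k(b_k-\alpha s_k)
\le w_j\big(|I|\mu-c(M')\big)
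\le w_j\sum_{i\in I}\big(\alpha s_i-c_i(X_i)\big)
\le\sum_{i\in I}w_i\big(\alpha s_i-c_i(X_i)\big).
\]
The last step uses that each summand is nonnegative, by Lemma~\ref{lem:efx}. By the same lemma, the keepers contribute nonpositive terms to~\eqref{eq:weighted}.
\end{proof}

These lemmas, together with the social cost bound in Lemma~\ref{lem:cost} below, prove Proposition~\ref{prop:weighted}.

\subsection{Computing the Lottery}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the finite linear system in the variables $w$ given by
\[
w\ge0,\qquad\sum_{i\in N}w_i\big(c_i(X_i)-\alpha s_i\big)\ge1\quad\text{for every good }\bX.
\]
For any $w\ge0$, Proposition~\ref{prop:weighted} finds a violated inequality in polynomial time. So the system is infeasible and has a polynomial-time separation oracle. Each inequality has polynomial encoding length.

The ellipsoid method~\cite{GLS} therefore finds, in polynomial time, a family $\mathcal{F}$ of polynomially many good allocations whose inequalities are already infeasible together with $w\ge0$. By Farkas' lemma, there is a distribution $p$ on $\mathcal{F}$ with
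\[
\sum_{\bX\in\mathcal{F}}p(\bX)\big(c_i(X_i)-\alpha s_i\big)\le0\qquad\text{for all }i\in N.
\]
Such a distribution can be found by linear programming.
\end{proof}

\section{Efficiency Guarantee}

We now bound the social cost of the allocation constructed above, and then prove that the bound is optimal for $\alpha=1$.

\begin{lemma}\label{lem:cost}
$sc(\bX)\le(1+2/\alpha)\OPT$.
\end{lemma}

\begin{proof}
Let $H\le\OPT$ be the total cost of the items held by servers at the end of Phase 1. The agents who departed in that phase pay exactly $H$ in total. The pool $S_0$ consists of the other items of $M^+$ and the blocks of these servers. Lemma~\ref{lem:phase1}(b) gives
\[
c(S_0)\le\OPT-H+H/\alpha.
\]
We claim that the other $r$ agents pay at most $2c(S_0)$ in total. If $2c(S_0)\ge r\lambda_0$, then $T_0\le2c(S_0)/r$ by Lemma~\ref{lem:phase1}(c), and each of them pays at most $T_0$. Otherwise Phase 1 ended because $\lambda_0\le\alpha\sigma(A)$, and Lemma~\ref{lem:phase1}(c) gives $T_0\le\lambda_0$. Then Phase 2 has no round, and the claim follows from Lemma~\ref{lem:completion}. Since $\alpha\le2$, we conclude that
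\[
sc(\bX)\le H+2c(S_0)\le2\OPT+\Big(\frac2\alpha-1\Big)H\le\Big(1+\frac2\alpha\Big)\OPT.\qedhere
\]
\end{proof}

The lower bound does not use the MMS requirement.

\begin{theorem}\label{thm:lower}
Let $2\le\rho<3$ and $1\le\alpha<\frac{4}{(\rho-1)(5-\rho)}$. There is a restricted instance with no ex-ante $\alpha$-PROP lottery over EFX allocations of social cost at most $\rho\cdot\OPT$.
\end{theorem}

\begin{proof}
Let $z=(\rho-1)/2$, so that $\alpha z(2-z)<1$. Choose $n\ge3$ so large that $z+1/n<1$ and $\alpha(z+2/n)(2-z)<1$. There is an item $e_0$ of cost $1$ for everyone. For each $i\in N=\{1,\dots,n\}$, there is an item $e_i$ that costs $0$ for agent $i$ and $z_i=z+i/n^2$ for all other agents. Then $\OPT=1$ and $s_i\le z+2/n$ for all $i$.

Let $\bX$ be EFX with $sc(\bX)\le\rho=1+2z$, and let $k$ hold $e_0$. If $X_k$ contained another item, then $\hat c_k(X_k)\ge1$, and every other bundle would need at least two items. This is impossible with $n+1$ items. Hence $X_k=\{e_0\}$, and $e_k$ belongs to some agent $j\ne k$.

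Each $z_i$ exceeds $z$, so the social cost bound forces every $e_i$ with $i\in N\setminus\{k\}$ to belong to agent $i$. Thus $X_j=\{e_j,e_k\}$, and $X_i=\{e_i\}$ for $i\notin\{j,k\}$. EFX for $j$ requires $z_k\le z_i$ for all $i\notin\{j,k\}$. It follows that either $k=1$, or $k=2$ and $j=1$. In both cases,
\[
c_1(X_1)+(1-z)\,c_2(X_2)\ge1.
\]
For an ex-ante $\alpha$-PROP lottery over such allocations, taking expectations would give
\[
1\le\alpha\big(s_1+(1-z)s_2\big)\le\alpha(z+2/n)(2-z)<1,
\]
a contradiction.
\end{proof}

Since $(\rho-1)(5-\rho)=4-(3-\rho)^2<4$, the theorem applies with $\alpha=1$ for every $\rho\in[2,3)$.

\begin{corollary}
The smallest $\rho$ for which every restricted instance has an ex-ante PROP lottery over EFX allocations of social cost at most $\rho\cdot\OPT$ is $3$. The same holds if the allocations must also be MMS.
\end{corollary}

\section{Ex-Ante Envy}\label{sec:envy}

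If we drop the social cost guarantee, a randomized version of Phase 2 also limits envy in expectation.

\begin{theorem}\label{thm:envy}
Every restricted instance has a lottery that is ex-ante PROP and $2$-EF, and whose outcomes are all EFX and MMS. For fixed $\epsilon>0$, such a lottery with $(1+\epsilon)$-MMS in place of MMS can be sampled in expected polynomial time.
\end{theorem}

\begin{proof}
Choose $\bP^+$ as for Corollary~\ref{cor:main}. Starting from it, run Phase 2 until all agents have departed, with the following selection rule. If some active agent $k$ satisfies $L+c(D_k)\ge T$, choose such an agent. Otherwise choose a uniformly random active agent, who becomes a server. The last agent is a keeper and takes all free items. The proof of Lemma~\ref{lem:phase2} applies unchanged. It shows that every outcome is EFX and that every agent pays at most $T(\bP^+)$.

For proportionality, fix an active agent $i$. Let $a=|A|$, and let $R$ be her cost for all free items. We show by induction on $a$ that her conditional expected cost is at most $R/a$. If she is chosen as a keeper, she pays $L\le R/a$. This covers the case $a=1$.

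If another agent departs, Lemma~\ref{lem:phase2}(a) and induction bound the expected cost of $i$ by both $T$ and $(R-T)/(a-1)$. Now
\[
\frac1a\cdot T+\frac{a-1}{a}\cdot\frac{R-T}{a-1}=\frac Ra.
\]
In a keeper's round, the smaller of the two bounds is therefore at most $R/a$. In a server's round, $i$ is chosen with probability $1/a$ and then pays $T$, so the same identity applies.

For envy, fix $i\ne j$. Condition on the history before the first round in which one of them departs, and on the event that one of them departs in that round. If it is a keeper's round, then $c_i(X_i)\le c_i(X_j)$ by Lemma~\ref{lem:phase2}. Otherwise each of them is the server with probability $1/2$. Agent $i$ then pays at most $T$, while $c_i(X_j)=T$ with probability at least $1/2$. Hence $\E[c_i(X_i)]\le2\,\E[c_i(X_j)]$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

For restricted additive chores, ex-ante proportionality is compatible with ex-post EFX and MMS, and the optimal ex-post approximation of the social cost is then $3$. The ratio $2$ of the deterministic setting is attainable with ex-ante $2$-proportionality.

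We leave two questions open. The first is the exact trade-off. For a social cost ratio $\rho\in[2,3]$, we have shown that the best proportionality factor lies between $\frac{4}{(\rho-1)(5-\rho)}$ and $\frac{2}{\rho-1}$. These bounds agree at $\rho=3$, but leave the interval $[4/3,2]$ at $\rho=2$. The second is whether exact ex-ante envy-freeness is compatible with ex-post EFX for all restricted instances, as it is for binary ones~\cite{LWZbinary}. Theorem~\ref{thm:envy} achieves this only up to a factor of $2$.

\end{document}
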